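\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Cond}{{\bf (C0)}}
\newcommand{\X}{{\bf X}}
\newcommand{\W}{{\bf W}}
\newcommand{\A}{{\bf A}}
\newcommand{\II}{{\bf I}}
\newcommand{\RR}{{\bf R}}
\newcommand{\x}{{\bf x}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{{\bf 1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Pb}{\mathbb{P}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\imag}{Im}

\begin{document}

\title[Local semicircle law via minors]{\bf A Short Proof of the Local Semicircle Law for Wigner Ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

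\keywords{Random matrices, local semicircle law, Stieltjes transform, minor process, characteristics, martingales}


\begin{abstract}
We consider an $n\times n$ Hermitian matrix $\X$ whose upper triangular entries are independent, with mean zero, unit variance and bounded moments of order $4+\delta$. G\"otze, Naumov, Tikhomirov and Timushev showed that the Stieltjes transform of the spectral distribution of $n^{-1/2}\X$ differs from that of the semicircle law by at most $Cp/(nv)$ in $L^p$, where $v$ is the distance to the real line, provided that $p\le A_1\log n$ and $v\ge A_0n^{-1}\log n$. We give a short proof of this bound, valid for all $p\ge1$ and in the whole upper half-plane. The matrix is built one row and column at a time while the spectral parameter moves along a straight line. The proof uses no truncation, no bounds for individual resolvent entries, no fluctuation averaging and no comparison with another ensemble.
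\end{abstract}

\maketitle

\section{Introduction and main result}

Let $\X=[X_{jk}]_{j,k=1}^n$ be a Wigner matrix and let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $\W:=n^{-1/2}\X$. By Wigner's theorem~\cite{Wigner}, their empirical distribution approaches the law with density $g_{sc}(\lambda):=\frac1{2\pi}\sqrt{(4-\lambda^2)_+}$. The two distributions are usually compared through their Stieltjes transforms
$$
m_n(z):=\frac1n\sum_{j=1}^n\frac1{\lambda_j-z},\qquad
s(z):=\int_{-2}^{2}\frac{g_{sc}(\lambda)\,d\lambda}{\lambda-z},\qquad z=u+iv,\quad v>0.
$$
Since $\imag m_n(z)$ measures the density of eigenvalues in a window of width $v$ around $u$, one would like to control
$$
\Lambda_n(z):=m_n(z)-s(z)
$$
for $v$ as small as the eigenvalue spacing. Estimates of this kind are known as \emph{local semicircle laws}.

The first ones are due to Erd\H os, Schlein and Yau~\cite{ESY1,ESY2}. The rate $(nv)^{-1}$, up to logarithmic corrections, was obtained in~\cite{EYY,EKYY}; see~\cite{BK} for an exposition. Cacciapuoti, Maltsev and Schlein~\cite{CMS} removed the logarithms for sub-Gaussian entries. We are concerned with the following weaker assumptions, which we call the conditions $\Cond$:
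\begin{itemize}
\item $\X$ is real symmetric or complex Hermitian, and $X_{jk}$, $1\le j\le k\le n$, are independent;
\item $\E X_{jk}=0$ and $\E|X_{jk}|^2=1$;
\item $\E|X_{jk}|^{4+\delta}\le\mu$ for some $\delta>0$ and $\mu<\infty$.
\end{itemize}
For identically distributed entries satisfying $\Cond$, G\"otze, Naumov, Tikhomirov and Timushev~\cite[Theorem~1.1]{GNTT} proved that for every $V>0$ there are constants $A_0,A_1,C$ such that
\begin{equation}\label{eq:GNTT}
\E|\Lambda_n(z)|^p\le\left(\frac{Cp}{nv}\right)^p,\qquad 1\le p\le A_1\log n,\quad A_0n^{-1}\log n\le v\le V,
\end{equation}
if $|u|\le2+v$. They also proved the same bound for $\imag\Lambda_n(z)$ when $u$ lies in an arbitrary bounded interval.

Their proof starts from a perturbed quadratic equation for $m_n$. After truncation of the entries, the perturbation is estimated by a Stein type argument from~\cite{GNT1}. This requires high moments of the resolvent entries, which are obtained for sub-Gaussian matrices by a descent in $v$ and are then transferred by four moment matching, as in~\cite{LeeYin}. In~\cite{GNT4} the scheme was extended to $\delta=0$, at the price of additional logarithms.

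Other routes to the local law are known for entries with all moments finite. They include cumulant expansions~\cite{HKR} and the zigzag strategy, in which a Gaussian component is added along a flow and then removed by comparison (see~\cite{EK} and the references there). Von Soosten and Warzel~\cite{SW} gave a short and purely dynamical proof, which yields the weaker rate $(nv)^{-1/2}$ in the bulk for a class of regular sub-Gaussian densities.

\subsection{Main result}
The purpose of this paper is to give a direct proof of the following theorem.

\begin{theorem}\label{th:main}
Let the conditions $\Cond$ hold. There is a constant $C$, depending only on $\delta$ and $\mu$, such that
$$
\E|\Lambda_n(z)|^p\le\left(\frac{Cp}{nv}\right)^p
$$
for all $n\ge1$, all $p\ge1$ and all $z=u+iv$ with $v>0$.
\end{theorem}

As there is no restriction on $p$, $u$ or $v$, this contains both parts of~\cite[Theorem~1.1]{GNTT}. We quote only two probabilistic results: a moment inequality for quadratic forms, used for one fixed exponent, and Freedman's martingale inequality. Both are stated in the Appendix. The argument deals with traces only, so it does not give the delocalization of eigenvectors proved in~\cite{GNTT}. Nor do we address the sharper bound outside the spectrum in~\cite[Theorem~1.2]{GNTT}.

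\subsection{Sketch of the proof}
Let $\X_k$ be the upper left $k\times k$ corner of $\X$ and put
\begin{equation}\label{eq:F}
\RR_k(\zeta):=(n^{-1/2}\X_k-\zeta\II)^{-1},\qquad F_k(\zeta):=\zeta+\frac1n\Tr\RR_k(\zeta),\qquad F_0(\zeta):=\zeta .
\end{equation}
Adding a row and a column changes $F_k$ by $-Q'/(nQ)$, where the Schur complement $Q$ has conditional mean $F_k$. In the time $t=k/n$ this suggests the equation $\partial_tF=-\partial_\zeta F/F$, whose solution equals $w$ along the straight line $\zeta=w+t/w$. For $w=z+s(z)$ this line ends at $z$. We follow $F_k-w$ along it; the initial value is $0$ and the final value is $\Lambda_n(z)$.

Up to a drift, the errors made in the individual steps are martingale differences. They are bounded by $C/(nv)$ \emph{whatever the entries are}, because $|Q'/Q|\le1/\imag\zeta$. For this reason exponential tails can be obtained without truncation.

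To sum the errors we need to know $F_k'$ on average along the line. This is supplied by Cauchy's formula and the theorem for smaller matrices, so we argue by induction on $n$. The induction hypothesis is used only to bound the probability of one bad event. By choosing the threshold in this event large, we ensure that the constant does not grow with $n$.

Several ingredients come from earlier work. Characteristics for the Stieltjes transform go back to Pastur~\cite{Pastur}, and were used on local scales for continuous matrix flows in~\cite{HL,Bourgade,SW}. The closest of these to our argument is~\cite{SW}, where errors are likewise summed by taking $\imag\zeta$ as the variable of integration. A Burgers type equation for the limiting spectra of minors appears in~\cite{ST}. Moving the spectral parameter during successive rank one updates is the idea of the barrier method~\cite{BSS,SV}, and of the martingale argument of Cheng and Montanari~\cite{CM} for sample covariance matrices; in those works the parameter is real. The expansion of $Q'/Q$ is familiar from central limit theorems for linear statistics~\cite[Chapter~9]{BS}. Lemma~\ref{lem:descent} is a variant of the usual monotonicity in $v$, see~\cite{CMS,BK}. What is new, to our knowledge, is the use of the minors as the flow in a proof of the local law, together with the induction that closes the estimate without logarithmic loss.

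\subsection{Notations}
We write $\C^+:=\{z:\imag z>0\}$. We may and do assume that $\delta\le4$, and we set $\kappa:=\delta/8\le1/2$. The letters $C,c$ stand for positive constants depending only on $\delta$ and $\mu$, and $O(a)$ is a quantity of modulus at most $Ca$. Conditional expectation given $\X_k$ is denoted by $\E_k$, and the Hilbert--Schmidt norm by $\|\A\|_2$. For a random variable $\xi$ we use the norm
$$
\|\xi\|_{\psi_1}:=\sup_{p\ge1}p^{-1}\E^{1/p}|\xi|^p .
$$
Markov's inequality with $p=x/(eK)$ shows that
\begin{equation}\label{eq:markov}
\|\xi\|_{\psi_1}\le K\quad\Longrightarrow\quad\Pb(|\xi|\ge x)\le e^{1-x/(eK)},\qquad x>0
\end{equation}
(for $x<eK$ the bound is trivial).

\section{Proof of the main result}

Each corner $\X_k$ satisfies $\Cond$. Let $m_k$ and $\Lambda_k$ be defined from $k^{-1/2}\X_k$, and put
$$
Z_k(z):=kv\,|\Lambda_k(z)|,\qquad \ell(z):=nv\imag s(z).
$$
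Theorem~\ref{th:main} says that $\|Z_n(z)\|_{\psi_1}\le C$. The induction step rests on the following tail bound, which is proved in Section~\ref{sec:char}.

\begin{theorem}\label{th:tail}
There is a constant $B\ge1$, depending only on $\delta$ and $\mu$, with the following property. Let $\Cond$ hold, let $K>0$, and suppose that
\begin{equation}\label{eq:IH}
\|Z_k(\zeta)\|_{\psi_1}\le K\qquad\text{for all }1\le k<n\text{ and }\zeta\in\C^+ .
\end{equation}
Then for all $z\in\C^+$ and $0<x\le\ell(z)/2$,
\begin{equation}\label{eq:tail}
\Pb(Z_n(z)\ge x)\le3e^{-36x/K}+Be^{-x/B}.
\end{equation}
\end{theorem}

The restriction on $x$ is removed by moving $z$ upwards.

\begin{lemma}\label{lem:descent}
If $z=u+iv$ and $z'=u+iv'$ with $v'\ge v>0$, then $Z_n(z)\le2Z_n(z')+2\ell(z')$.
\end{lemma}

\begin{proof}
For real $\lambda$ we have $v/|\lambda-z|\le v'/|\lambda-z'|$, whence
$$
v\left|\frac1{\lambda-z}-\frac1{\lambda-z'}\right|=\frac{v(v'-v)}{|\lambda-z|\,|\lambda-z'|}\le v'\imag\frac1{\lambda-z'} .
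$$
Integrating against the two spectral distributions gives
$$
Z_n(z)\le Z_n(z')+nv'\imag m_n(z')+nv'\imag s(z')\le2Z_n(z')+2\ell(z').\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Put $K:=12B^2$. We show by induction on $n$ that $\|Z_n(z)\|_{\psi_1}\le K$ for all $z\in\C^+$. Assume~\eqref{eq:IH}, which is void for $n=1$. We claim that
\begin{equation}\label{eq:alltails}
\Pb(Z_n(z)\ge6x)\le3e^{-36x/K}+Be^{-x/B}\qquad\text{for all }z\in\C^+,\ x>0.
\end{equation}
If $2x\le\ell(z)$, this follows from~\eqref{eq:tail}. If $2x\ge n$, the left side vanishes, because $Z_n\le2n$. Suppose that $\ell(z)<2x<n$. Since $\ell(u+iv')\to n$ as $v'\to\infty$, there is a point $z'$ above $z$ with $\ell(z')=2x$. By Lemma~\ref{lem:descent}, $Z_n(z)\ge6x$ implies $Z_n(z')\ge x$, and we apply~\eqref{eq:tail} at $z'$. This proves the claim.

Integrating~\eqref{eq:alltails} and using $\Gamma(p+1)\le p^p$, we obtain for $p\ge1$
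$$
\E Z_n^p(z)\le p^p\big(3(K/6)^p+B(6B)^p\big)\le p^p(K/2+6B^2)^p=(Kp)^p.\qedhere
$$
\end{proof}

\section{A tail bound along the characteristic}\label{sec:char}

\subsection{The characteristic}
Fix $z=u+iv\in\C^+$ and write
$$
s:=s(z),\qquad\sigma:=\imag s,\qquad w:=z+s=-1/s,\qquad t_k:=k/n .
$$
Here we used $s^2+zs+1=0$. Since $\imag w=v+\sigma=\sigma/|s|^2$, we have $\sigma\le|s|<1<|w|$. For $0\le k\le n$ define
\begin{equation}\label{eq:zeta}
\zeta_k:=z+(1-t_k)s=w+\frac{t_k}{w},\qquad y_k:=\imag\zeta_k=\frac{\sigma(1-t_k|s|^2)}{|s|^2}.
\end{equation}
Thus $\zeta_0=w$, $\zeta_n=z$, and $y_k$ decreases to $v$ in steps of size $\sigma/n$. We shall also need
$$
h_k:=\frac{\sigma}{ny_k},\qquad r_k:=\frac v{y_k}\le1,\qquad c_k:=1-t_ks^2,\qquad\theta_k:=\frac{\sigma}{|s|\,|c_k|},
$$
and $c_{-1}:=1+s^2/n$. The number $h_k$ is the relative decrease of $y_k$ in one step. The factor $\theta_k$ matters only near the spectral edges and outside the spectrum, where it makes up for the smallness of $c_n$.

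\begin{lemma}\label{lem:det}
For $0\le k\le n$ and $a>0$ we have
\begin{gather}
\frac{|s|^2}{|c_k|}\le\frac{|s|^2}{1-t_k|s|^2}=nh_k,\qquad\frac{|c_n|}2\le|c_k|\le\frac{|c_n|}{r_k},\label{eq:c}\\
\theta_n\le1,\qquad\frac{\sigma}{2|s|}\le\theta_k\le2,\label{eq:theta}\\
\sum_{j<n}h_jr_j^a\le\frac1a.\label{eq:sum}
\end{gather}
\end{lemma}

\begin{proof}
The first part of~\eqref{eq:c} follows from $|c_k|\ge1-t_k|s|^2$ and~\eqref{eq:zeta}. The difference $|c_k-c_n|=(1-t_k)|s|^2$ is at most $1-t_k|s|^2\le|c_k|$, so $|c_n|\le2|c_k|$. Also
$$
\frac{|c_k|}{|c_n|}\le1+\frac{(1-t_k)|s|^2}{1-|s|^2}=\frac{1-t_k|s|^2}{1-|s|^2}=\frac1{r_k}.
$$
Next, $|c_n|=|s|\,|w+s|\ge|s|\imag w=\sigma/|s|$. Together with $|c_n|/2\le|c_k|\le2$ this gives~\eqref{eq:theta}. Finally, the sum in~\eqref{eq:sum} equals $v^a\sum_j(y_j-y_{j+1})y_j^{-1-a}\le v^a\int_v^\infty y^{-1-a}\,dy$.
\end{proof}

The deterministic counterpart of the function $F_k$ from~\eqref{eq:F} is
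$$
G_k(\zeta):=\zeta+\sqrt{t_k}\,s\big(\zeta/\sqrt{t_k}\big),\qquad G_0(\zeta):=\zeta .
$$
It is the only root in $\C^+$ of the equation $G+t_k/G=\zeta$. Hence
\begin{equation}\label{eq:G}
G_k(\zeta_k)=w,\qquad G_k'(\zeta_k)=\frac1{1-t_k/w^2}=\frac1{c_k}.
\end{equation}
Put $L_k:=F_k-G_k$. Then $L_0=0$, and by scaling
\begin{equation}\label{eq:scaling}
L_k(\zeta)=\sqrt{t_k}\,\Lambda_k\big(\zeta/\sqrt{t_k}\big),\qquad n\imag\zeta\;|L_k(\zeta)|=Z_k\big(\zeta/\sqrt{t_k}\big),\qquad k\ge1 .
\end{equation}
We shall follow the random variables
$$
D_k:=L_k(\zeta_k)=F_k(\zeta_k)-w,\qquad\ve_k:=\frac{|D_k|+y_k|L_k'(\zeta_k)|}{\sigma},\qquad\rho_k:=\theta_k^\kappa+\sqrt{\ve_k},
$$
which are functions of $\X_k$. Note that $D_0=0$ and $D_n=\Lambda_n(z)$. The next lemma, proved in Section~\ref{sec:step}, describes one step.

\begin{lemma}\label{lem:rec}
Let $\Cond$ hold, $nv\ge32$ and $0\le k<n$. There is a function $\eta_{k+1}$ of $\X_{k+1}$ with $\E_k\eta_{k+1}=0$ and $|\eta_{k+1}|\le8$ such that, on the event $\{|D_k|\le\sigma/2\}$, we have $\E_k|\eta_{k+1}|^2\le Ch_k\rho_k^2$ and
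\begin{equation}\label{eq:rec}
c_kD_{k+1}=\big(1+O(h_k\ve_k)\big)c_{k-1}D_k+\frac{c_k}{ny_k}\big(\eta_{k+1}+O(h_k\rho_k)\big).
\end{equation}
\end{lemma}

\subsection{Proof of Theorem~\ref{th:tail}}
Write $\ell:=\ell(z)=nv\sigma$. For $x\le16$ the bound~\eqref{eq:tail} is trivial once $B\ge16$. So we may assume that $nv\ge\ell\ge2x\ge32$.

\emph{Step 1: the bad event.} By~\eqref{eq:IH} and~\eqref{eq:scaling}, $\|L_k(\zeta)\|_{\psi_1}\le K/(n\imag\zeta)$ for $k<n$. Cauchy's formula on the circle $|\zeta-\zeta_k|=y_k/2$ and the triangle inequality give $\|L_k'(\zeta_k)\|_{\psi_1}\le4K/(ny_k^2)$. Therefore $\|\ve_k\|_{\psi_1}\le5Kr_k/\ell$. Set
$$
\mathcal A_k:=\sum_{j\le k}h_jr_j^{-1/2}\ve_j,\qquad0\le k<n .
$$
By~\eqref{eq:sum}, $\|\mathcal A_{n-1}\|_{\psi_1}\le10K/\ell\le5K/x$, and~\eqref{eq:markov} yields
\begin{equation}\label{eq:bad}
\Pb(\mathcal A_{n-1}>500)\le e^{1-100x/(eK)}\le3e^{-36x/K}.
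\end{equation}
This is the only use of the hypothesis~\eqref{eq:IH}. The constants below do not depend on $K$.

\emph{Step 2: the stopped process.} Let $T$ be the first $k<n$ for which $|D_k|>\sigma/2$ or $\mathcal A_k>500$, and let $T:=n$ if there is none. The event $\{T>k\}$ is determined by $\X_k$. Put
$$
Y_k:=nv\,\frac{c_{k-1}}{c_n}\,D_k,\qquad\omega_k:=r_k\frac{c_k}{c_n}.
$$
Then $Y_0=0$, and $nv|D_k|\le2|Y_k|$ by~\eqref{eq:c}. For $k<T$ the recursion~\eqref{eq:rec} reads
\begin{equation}\label{eq:Y}
Y_{k+1}=Y_k+O(h_k\ve_k)Y_k+\omega_k\eta_{k+1}+O(h_k|\omega_k|\rho_k).
\end{equation}
By Lemma~\ref{lem:det}, $|\omega_k|\le1$ and $|\omega_k|\theta_k=r_k\theta_n\le r_k$. Hence $|\omega_k|\rho_k\le r_k^\kappa+\sqrt{\ve_k}$. Since $\ve_k\le r_k^{-1/2}\ve_k$ and $\sqrt{\ve_k}\le r_k^{1/2}+r_k^{-1/2}\ve_k$, it follows from~\eqref{eq:sum} and the definition of $T$ that
\begin{equation}\label{eq:three}
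\sum_{k<T}h_k\ve_k\le C,\qquad\sum_{k<T}h_k|\omega_k|\rho_k\le C,\qquad\sum_{k<T}h_k|\omega_k|^2\rho_k^2\le C .
\end{equation}

Consider the martingale $N_k:=\sum_{j<\min(k,T)}\omega_j\eta_{j+1}$ and let $N^*:=\max_k|N_k|$. Its increments are bounded by $8$, and by~\eqref{eq:three} the sum of their conditional variances is at most $C$. Lemma~\ref{lem:freedman}, applied to the real and imaginary parts, gives $\Pb(N^*\ge a)\le Ce^{-ca}$ for all $a>0$. Summing~\eqref{eq:Y} we get
$$
|Y_k|\le N^*+C+C\sum_{j<k}h_j\ve_j|Y_j|,\qquad k\le T .
$$
The discrete Gronwall inequality and the first bound in~\eqref{eq:three} now show that $|Y_T|\le C(N^*+1)$. Consequently, for a suitable $B=B(\delta,\mu)\ge16$,
\begin{equation}\label{eq:stopped}
\Pb(nv|D_T|\ge x)\le Be^{-x/B}.
\end{equation}

\emph{Step 3: conclusion.} Outside the two events in~\eqref{eq:bad} and~\eqref{eq:stopped} we have $\mathcal A_k\le500$ for all $k<n$, and $|D_T|<x/(nv)\le\sigma/2$. This forces $T=n$, and then $Z_n(z)=nv|D_T|<x$. \qed

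\section{Bounds for a single step}\label{sec:step}

It remains to prove Lemma~\ref{lem:rec}. Fix $0\le k<n$. In this section $F:=F_k$, $\RR:=\RR_k$, and $\lambda_1,\dots,\lambda_k$ are the eigenvalues of $n^{-1/2}\X_k$. For $\zeta\in\C^+$ put
$$
S_j(\zeta):=\frac1n\sum_{i=1}^k|\lambda_i-\zeta|^{-j}.
$$
With $y=\imag\zeta$, the following relations hold at the point $\zeta$:
\begin{equation}\label{eq:S}
|F'|\le1+S_2=\frac{\imag F}y,\qquad|F''|\le2\sqrt{S_2S_4},\qquad2y^2S_4=\frac{\imag F}y-\re F' .
\end{equation}
The first is immediate and the second is the Cauchy--Schwarz inequality. The third follows from $|\lambda-\zeta|^{-2}-\re(\lambda-\zeta)^{-2}=2y^2|\lambda-\zeta|^{-4}$.

\subsection{Adding a row and a column}

\begin{lemma}\label{lem:row}
Let $\Cond$ hold, $\zeta\in\C^+$ and $y=\imag\zeta$. Evaluating all functions at $\zeta$, define $\xi$ by
$$
F_{k+1}=F-\frac1n\left(\frac{F'}F+\xi\right),
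$$
and put
$$
\alpha:=\frac1{|F|}\sqrt{\frac{1+S_2}n},\qquad\beta:=\frac1{|F|}\sqrt{\frac{S_4}n}+\alpha\left|\frac{F'}F\right|+\frac{\alpha^{1+2\kappa}}y .
$$
Then $|\xi|\le2/y$, $\ \E_k|\xi|^2\le C\beta^2$ and $|\E_k\xi|\le C\alpha\beta$.
\end{lemma}

\begin{proof}
Let $\x:=(X_{1,k+1},\dots,X_{k,k+1})^{\mathsf T}$. By Schur's formula,
$$
\frac{\det(\zeta\II-n^{-1/2}\X_{k+1})}{\det(\zeta\II-n^{-1/2}\X_k)}=Q(\zeta):=\zeta-\frac{X_{k+1,k+1}}{\sqrt n}+\frac1n\x^*\RR\x .
$$
The logarithmic derivative of this identity is $\Tr\RR_{k+1}=\Tr\RR-Q'/Q$. Thus $\xi=Q'/Q-F'/F$. Since $\RR$ is normal,
$$
|Q'|=\Big|1+\frac1n\x^*\RR^2\x\Big|\le1+\frac1n\|\RR\x\|^2=\frac{\imag Q}y .
$$
Together with~\eqref{eq:S} this gives $|\xi|\le2/y$.

Put $U_0:=(Q-F)/F$ and $U_1:=(Q'-F')/F$, so that $\E_kU_0=\E_kU_1=0$. Let $q:=2+\delta/2=2(1+2\kappa)$. As $\|\RR\|_2^2=nS_2$ and $\|\RR^2\|_2^2=nS_4$, Lemma~\ref{lem:quad} and the moment bound for $X_{k+1,k+1}$ yield
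$$
\E_k|U_0|^q\le C\alpha^q,\qquad\E_k|U_1|^2\le\frac{CS_4}{n|F|^2}.
$$
Direct substitution shows that
\begin{equation}\label{eq:xi}
(1+U_0)\,\xi=U_1-\frac{F'}FU_0 .
\end{equation}
Therefore
$$
|\xi|\le2|U_1|+2\left|\frac{F'}F\right||U_0|+\frac2y\,\one[|U_0|>1/2].
$$
The last event has conditional probability at most $C\alpha^q$, and we conclude that $\E_k|\xi|^2\le C\beta^2$. Taking expectations in~\eqref{eq:xi} gives $\E_k\xi=-\E_k(\xi U_0)$, so the remaining bound follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:rec}}
We drop the index $k$ from $t_k,y_k,h_k,\theta_k,\ve_k,\rho_k$ and $D_k$. Let $I$ be the segment from $\zeta_k$ to $\zeta_{k+1}=\zeta_k-s/n$. Since $ny\ge32$, its length is at most $y/32$, and $h\le1/32$. Let $\xi$ be given by Lemma~\ref{lem:row} at the point $\zeta_{k+1}$, and set
$$
\eta_{k+1}:=-y(\xi-\E_k\xi).
$$
Then $\E_k\eta_{k+1}=0$, and $|\eta_{k+1}|\le8$ because $y_{k+1}\ge y/2$. From now on assume that $|D|\le\sigma/2$. Note that $\theta\le2\theta^{2\kappa}$ and $\theta\le2\theta^\kappa$ by~\eqref{eq:theta}.

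\emph{Step 1: bounds on $I$.} At the point $\zeta_k$ we have $F=w+D$ and $F'=1/c_k+L_k'$, see~\eqref{eq:G}. Recall that $\imag w=\sigma|w|^2=y+t\sigma$ and $\sigma/y=nh$. Thus~\eqref{eq:S} gives, at $\zeta_k$,
$$
|F|\ge\frac{|w|}2,\qquad1+S_2\le2nh|w|^2,\qquad S_2=\frac{t\sigma+\imag D}y\le2nh .
$$
Moreover, $\imag w/y=1/(1-t|s|^2)$ and $\big||s|^2-s^2\big|=2|s|\sigma$. By the last identity in~\eqref{eq:S} and by~\eqref{eq:c},
$$
2y^2S_4\le\left|\frac1{1-t|s|^2}-\frac1{c_k}\right|+\frac{|D|}y+|L_k'|\le nh(2\theta+\ve)\le Cnh\rho^2 .
$$
For $\zeta\in I$ we have $|\lambda_i-\zeta|\ge|\lambda_i-\zeta_k|/2$, so $S_j(\zeta)\le2^jS_j(\zeta_k)$. In particular $|F'|\le8nh|w|^2$ on $I$, and hence $F$ differs from $F(\zeta_k)$ by at most $8h|w|\le|w|/4$ on $I$. We obtain, everywhere on $I$,
\begin{equation}\label{eq:onI}
\begin{gathered}
|F|\ge\frac{|w|}4,\qquad1+S_2\le8nh|w|^2,\qquad S_4\le\frac{Cnh\rho^2}{y^2},\qquad|F''|\le\frac{Cnh\rho}y,\\
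\left|\frac{F'}F\right|\le32nh|w|=\frac{32\sigma}{|s|y}\le\frac{64\theta}y\le\frac{C\rho}y .
\end{gathered}
\end{equation}

\emph{Step 2: the random term.} By~\eqref{eq:onI}, the quantities of Lemma~\ref{lem:row} at $\zeta_{k+1}$ satisfy $\alpha^2\le Ch$. Since $h\le\sigma\le2\theta$, also $\alpha^{2\kappa}\le C\theta^\kappa\le C\rho$. Each of the three terms of $\beta$ is therefore at most $C\sqrt h\,\rho/y$, and Lemma~\ref{lem:row} gives
\begin{equation}\label{eq:noise}
\E_k|\eta_{k+1}|^2\le Ch\rho^2,\qquad-y\xi=\eta_{k+1}+O(h\rho).
\end{equation}

\emph{Step 3: the recursion.} By the definition of $\xi$,
$$
w+D_{k+1}=F(\zeta_{k+1})-\frac1n\frac{F'}F(\zeta_{k+1})-\frac\xi n .
$$
We expand the first two terms around $\zeta_k$. By~\eqref{eq:onI} and $|sw|=1$, both $|F''|$ and $|s|\,|(F'/F)'|\le|s|\,|F''/F|+|s|\,|F'/F|^2$ are at most $Cnh\rho/y$ on $I$. So the Taylor remainders are $O(h\rho/(ny))$. With $F$ and $F'$ now evaluated at $\zeta_k$, and using~\eqref{eq:noise}, we get
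\begin{equation}\label{eq:almost}
D_{k+1}=D-\frac{F'}n\left(s+\frac1F\right)+\frac1{ny}\big(\eta_{k+1}+O(h\rho)\big).
\end{equation}
Here $s+1/F=-D/(wF)$. Further, by~\eqref{eq:c} and $|F|\ge|w|/2\ge1/2$,
$$
\left|\frac{F'}{wF}-\frac{s^2}{c_k}\right|=\left|\frac{L_k'}{wF}-\frac{s^2}{c_k}\,\frac DF\right|\le2|L_k'|+2nh|D|\le2nh\ve .
$$
The first two terms on the right of~\eqref{eq:almost} thus add up to
$$
\left(1+\frac{s^2}{nc_k}+O(h\ve)\right)D=\big(1+O(h\ve)\big)\frac{c_{k-1}}{c_k}\,D,
$$
where we used $c_{k-1}=c_k+s^2/n$ and $|s^2/(nc_k)|\le h\le1/32$. Multiplying~\eqref{eq:almost} by $c_k$ gives~\eqref{eq:rec}. \qed

\begin{remark}
The assumption $\delta>0$ is needed only in~\eqref{eq:three}, where~\eqref{eq:sum} is applied with $a=\kappa$ and $a=2\kappa$. For $\delta=0$ one may use $\sum_kh_k\le\log(y_0/v)\le\log(n+1)$ instead. The last term in~\eqref{eq:tail} then becomes $Be^{-x/(B\log(n+1))}$, and the same induction gives Theorem~\ref{th:main} with $C\log(n+1)$ in place of $C$. We do not know how to remove this logarithm.
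\end{remark}

\appendix
\section{Auxiliary lemmas}

\subsection{A moment inequality for quadratic forms}

\begin{lemma}\label{lem:quad}
Let $q\ge2$. Let $\x=(x_1,\dots,x_k)^{\mathsf T}$ have independent real or complex coordinates with $\E x_j=0$, $\E|x_j|^2=1$ and $\E|x_j|^{2q}\le\mu$. Then for every non-random complex $k\times k$ matrix $\A$,
$$
\E|\x^*\A\x-\Tr\A|^q\le C(q,\mu)\,\|\A\|_2^q .
$$
\end{lemma}

\begin{proof}
By~\cite[Lemma~B.26]{BS}, the left side is at most
$$
C_q\Big(\big(\nu_4\Tr\A\A^*\big)^{q/2}+\nu_{2q}\Tr\big[(\A\A^*)^{q/2}\big]\Big),\qquad\nu_l:=\max_j\E|x_j|^l .
$$
For $q\ge2$ we have $\nu_4\le\mu$ and $\Tr[(\A\A^*)^{q/2}]\le\|\A\|_2^q$.
\end{proof}

\subsection{A martingale inequality}

\begin{lemma}[Freedman]\label{lem:freedman}
Let $(N_k)_{k=0}^n$ be a real martingale with $N_0=0$. Suppose that almost surely $|N_{k+1}-N_k|\le b$ for all $k$, and that the conditional variances of the increments sum to at most $\Sigma$. Then for $a>0$
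$$
\Pb\Big(\max_k|N_k|\ge a\Big)\le2\exp\left(-\frac{a^2}{2(\Sigma+ab)}\right).
$$
\end{lemma}

\begin{proof}
Apply~\cite[Theorem~1.6]{Freedman} to $\pm N_k/b$.
\end{proof}

\end{document}
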